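# Homogenization of the Schrödinger equation with a large random potential: the sharp time scale, and ergodic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Bal proved that the Schrödinger equation for $|D|^m+\varepsilon^{-m/2}q(x/\varepsilon)$, with $q$ Gaussian and $d>m$, homogenizes on bounded time intervals. We determine how long homogenization lasts. It holds for $t\ll\varepsilon^{-(d-m)}$ and, if the covariance has nonzero integral, fails on that time scale. We compute the limiting error exactly. On bounded intervals we remove Gaussianity and mixing, and prove almost sure convergence under one moment condition, whose exponent is optimal when $d<2m$.

## 1. Introduction

Let $0<m<d$, $s=m/2$, $D=-i\nabla$ and $H_0=|D|^m$. Let $q$ be a real, centered, stationary field on $\mathbb R^d$ with covariance $R(x)=\int e^{ik\cdot x}\nu(dk)$. Put
$$V_\varepsilon=\varepsilon^{-s}q(\cdot/\varepsilon),\qquad H_\varepsilon=H_0+V_\varepsilon,\qquad \rho=\int|k|^{-m}\nu(dk),$$
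$$u_\varepsilon(t)=e^{itH_\varepsilon}u_0,\qquad u(t)=e^{it(H_0-\rho)}u_0 .$$
This is the problem of [ZB], with $q$ replaced by $-q$. If $R\in L^1$, then $\nu=(2\pi)^{-d}\hat R\,dk$, where $\hat R(k)=\int e^{-ik\cdot x}R(x)\,dx$.

### Previous results

Zhang and Bal [ZB] proved $\mathbb E\|u_\varepsilon(t)-u(t)\|_2^2\to0$ on bounded time intervals. They assume $d>m\ge2$, smooth $u_0$, and Gaussian $q$ with radial, smooth, rapidly decaying $\hat R$. For $m=2$, Chen, Komorowski and Ryzhik [CKR] reached the threshold $\rho<\infty$ for Gaussian fields with spectrum of Schoenberg type, on a short interval $[0,t_0]$.

Meng [M] treats mixing sub-Gaussian potentials on bounded intervals, but without the large factor $\varepsilon^{-s}$. Bal [B] develops quantitative homogenization for related random Hamiltonians in the theory of topological insulators. Results without mixing are known for second-order elliptic and parabolic analogues [L, GB, BZ].

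The kinetic and diffusive limits of [EY, ESY, H, BDH] concern wavelengths comparable to the correlation length. Here, in microscopic units, the coupling is $\lambda=\varepsilon^s$ and the energy is within $O(\lambda^2)$ of the edge of the free spectrum. To my knowledge, the known results in this regime stop at microscopic times $O(\lambda^{-2})$. Theorem 1 goes past $\lambda^{-2d/m}$.

### New results

The following hypothesis is weaker than that of [ZB].

**(G)** $d>m\ge2$, $q$ is Gaussian, $R\in C^2$, and $\int(1+|x|)|R(x)|\,dx<\infty$.

Set
$$\sigma=\varepsilon^{d-m},\qquad b=\min(d-m,2),\qquad \delta=\frac b{32d},\qquad \gamma(\xi)=\frac{\pi|S^{d-1}|}{m(2\pi)^d}\,\hat R(0)\,|\xi|^{d-m}.$$

**Theorem 1.** Assume (G). There are deterministic real functions $\omega_\varepsilon$ such that, for every $u_0\in L^2$,
$$\sup_{0\le t\le\varepsilon^{-\delta}/\sigma}\big\|\mathbb Eu_\varepsilon(t)-e^{it\omega_\varepsilon(D)-\sigma t\gamma(D)}u_0\big\|_2\longrightarrow0 .$$
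The supremum is $O(\varepsilon^\delta)$ if $\hat u_0\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Locally uniformly in $\xi\neq0$, the difference $\omega_\varepsilon(\xi)-(|\xi|^m-\rho)$ is $O(\varepsilon^{b'})$ for every $b'<b$, and it is $o(\varepsilon)$ if $(d,m)=(3,2)$.

For deterministic $v$, unitarity gives $\mathbb E\|u_\varepsilon-v\|^2=\|u_0\|^2+\|v\|^2-2\operatorname{Re}\langle v,\mathbb Eu_\varepsilon\rangle$. The next statement follows at once.

**Corollary.** Uniformly in $0\le t\le\varepsilon^{-\delta}/\sigma$,
$$\mathbb E\|u_\varepsilon(t)-e^{it\omega_\varepsilon(D)}u_0\|^2=2\langle u_0,(1-e^{-\sigma t\gamma(D)})u_0\rangle+o(1),$$
$$\min_{v\in L^2}\mathbb E\|u_\varepsilon(t)-v\|^2=\langle u_0,(1-e^{-2\sigma t\gamma(D)})u_0\rangle+o(1).$$
Suppose $\hat R(0)>0$ and $u_0\ne0$. Then $u_\varepsilon$ has a deterministic mean-square approximation, uniformly on $[0,T_\varepsilon]$, **if and only if** $\varepsilon^{d-m}T_\varepsilon\to0$. For the Laplacian on $\mathbb R^3$ no correction of the homogenized equation is needed:
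$$\sup_{0\le t\le T_\varepsilon}\mathbb E\|u_\varepsilon(t)-u(t)\|^2\to0\iff\varepsilon T_\varepsilon\to0 .$$

We turn to general potentials. If $\rho<\infty$, the spectral theorem defines a centered stationary field $\Psi=|D|^{-s}q$ with $\mathbb E\Psi^2=\rho$.

**Theorem 2.** Let $0<m<d$. Let $q$ be measurable and ergodic, with locally bounded paths, $\mathbb Eq^2<\infty$, $\rho<\infty$ and
$$\mathbb E|\Psi|^{2d/m}<\infty .$$
Let $H_\varepsilon$ be any self-adjoint extension of $(H_0+V_\varepsilon)|_{C_c^\infty}$. Then almost surely, for all $u_0\in L^2$ and $T<\infty$,
$$\sup_{|t|\le T}\|u_\varepsilon(t)-u(t)\|_2\to0 .$$

For Gaussian $q$ the moment condition follows from $\rho<\infty$. It also holds if $q$ has finite range of dependence and $\mathbb E|q|^{2d/m}<\infty$. To see this, split $\Psi(0)=c\int|y|^{s-d}q(y)\,dy$ over unit cubes, and use the Marcinkiewicz–Zygmund inequality and $\sum_{j\in\mathbb Z^d}\langle j\rangle^{m-2d}<\infty$. For the Laplacian on $\mathbb R^3$, three moments then suffice.

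**Theorem 3.** Let $m<d<2m$. There is a bounded, smooth, stationary ergodic $q$, with $\rho<\infty$ and $\mathbb E|\Psi|^p<\infty$ for all $p<2d/m$, for which the conclusion of Theorem 2 fails almost surely.

### Method and credit

Theorem 1 is proved without diagrams. Two ideas come from the work of Black, Drogin and Hernández [BDH] on the bulk of the lattice Anderson model: concentration is controlled by the $L^1\to L^4$ norm of the resolvent, and restriction-type bounds can be carried below the kinetic scale. The bootstrap in $\operatorname{Im}z$ is standard in random matrix theory.

The additional difficulty here is that the energy shift is much larger than the damping rate $\sigma$. We absorb the shift to all orders in an auxiliary operator with a spectral gap, in the spirit of the Feshbach–Schur reduction.

Theorem 2 uses Tartar's oscillating test functions. Theorem 3 uses the resonance mechanism behind point interactions [AGHH].

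## 2. Reduction to a torus

In §§2–5 we assume (G), so $d\ge3$. We take $\varepsilon$ small and put $\ell=|\log\varepsilon|$. Inner products are antilinear in the first variable, $\|\cdot\|_{r_1\to r_2}$ is the $L^{r_1}\to L^{r_2}$ norm, and $r'$ is the exponent dual to $r$.

For deterministic $Y>0$, write $X\prec Y$ or $X=O_\prec(Y)$ if $\mathbb P(|X|>\varepsilon^{-\tau}Y)=O(\varepsilon^N)$ for all $\tau,N>0$, uniformly in the parameters. Powers of $\ell$ are $\prec1$. If $|X|\le\varepsilon^{-C}$ surely and $Y\ge\varepsilon^C$, then $X\prec Y$ is equivalent to $\|X\|_{L^n(\Omega)}\prec Y$ for every finite $n$.

**Comparison.** Let $U$ be real and bounded, $u_0$ Schwartz, and $v(t)=e^{it(H_0+U)}u_0$. Conservation of $\|(H_0+U)v\|$ gives $\|v\|_{H^m}\le C(1+\|U\|_\infty)$. Since $[H_0,x]$ maps $H^m$ to $L^2$, also $\|\langle x\rangle v\|\le C(1+|t|)(1+\|U\|_\infty)$.

Almost surely $|V_\varepsilon|\le C_\varepsilon\langle x\rangle^{1/4}$, with a random constant. So $v(t)$ lies in the domain of every self-adjoint extension $H_\varepsilon$, and Duhamel's formula gives
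$$\|u_\varepsilon(t)-v(t)\|\le C(1+|t|)^2(1+\|U\|_\infty)\,\|\langle x\rangle^{-1}(V_\varepsilon-U)\|_\infty.\tag{2.1}$$
Taking $U=V_\varepsilon1_{|x|<n}$ and $n\to\infty$ shows that the extension is unique.

**Periodization.** Let $L=\varepsilon^{-10d}$, $\mathbb T=\mathbb R^d/L\mathbb Z^d$ and $\Gamma=(2\pi/L)\mathbb Z^d$. Let $[k]$ be the point of $\Gamma$ nearest to $k$. Write $V_\varepsilon=\int e^{ik\cdot x}Z(dk)$, with spectral measure $\mu(dk)=\sigma(2\pi)^{-d}\hat R(\varepsilon k)\,dk$, and set
$$V(x)=\int e^{i[k]\cdot x}Z(dk).$$
This is a real, stationary, $L$-periodic Gaussian field. Its spectral measure $\mu_L$ is the image of $\mu$ under $[\cdot]$. Its covariance $c_L$ is the periodization of $\varepsilon^{-m}R(x/\varepsilon)\prod_i\frac{\sin(\pi x_i/L)}{\pi x_i/L}$. Hence, for $N\ge1$ and $y\in\mathbb R^d$,
$$\mu_L\{|k-y|\le N\}\le C\min(\sigma N^d,\varepsilon^{-m}),\tag{2.2}$$
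$$\int_{\mathbb T}|c_L|\le C\sigma,\qquad\int_{\mathbb T}|x||c_L|\le C\sigma\varepsilon,\qquad\int_{\mathbb T}c_L=\sigma\hat R(0)+O(\sigma\varepsilon).\tag{2.3}$$

The field $V_\varepsilon-V$ and its gradient have standard deviation at most $C\varepsilon^{-s-1}\min(1,\langle x\rangle/L)$. The embedding $W^{1,2d}\subset L^\infty$ therefore gives
$$\big\|\,\|\langle x\rangle^{-1}(V_\varepsilon-V)\|_\infty\big\|_{L^{2d}(\Omega)}\le C\varepsilon^{-s-1}L^{-1/2}.\tag{2.4}$$

**The good event.** Fix a radial $\chi\in C_c^\infty(\{|\xi|<1\})$ with $0\le\chi\le1$ and $\chi=1$ on $|\xi|\le\frac12$. Put $K=\ell^{3/s}$ and $K_j=2^jK$. Let $\Omega_0$ be the translation-invariant event
$$\|V\|_\infty\le\ell\varepsilon^{-s},\qquad\|\chi(D/K_j)V\|_\infty\le\ell K_j^s\quad\text{whenever }K\le K_j\le1/\varepsilon .$$
With $N=1/\varepsilon$ and $N=K_j$ respectively, these fields have variance $O(N^m)$, and their gradients have variance $O(N^{m+2})$. The Dudley and Borell inequalities on cubes of side $1/N$, and a union bound, give $\mathbb P(\Omega_0^c)\le Ce^{-c\ell^2}=O(\varepsilon^\infty)$. They also show that each $L^n(\Omega)$ norm of $\|V\|_\infty$ is $O(\ell\varepsilon^{-s})$.

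Let $e_\xi=L^{-d/2}e^{i\xi\cdot x}$ and
$$\alpha(t,\xi)=\mathbb E\langle e_0,e^{it(|D+\xi|^m+V)}e_0\rangle_{L^2(\mathbb T)} .$$
By stationarity and the Floquet decomposition, $\mathbb Ee^{it(H_0+V)}=\alpha(t,D)$ on $L^2(\mathbb R^d)$.

**Proposition 4.** There are real numbers $\omega_\varepsilon(\xi)$, $\xi\in\Gamma$, with the asymptotics stated in Theorem 1, such that
$$|\alpha(t,\xi)-e^{it\omega_\varepsilon(\xi)-\sigma t\gamma(\xi)}|\le C\varepsilon^\delta$$
for $0\le t\le\varepsilon^{-\delta}/\sigma$ and $\xi\in\Gamma$ in any fixed compact subset of $\mathbb R^d\setminus\{0\}$.

*Proof of Theorem 1 from Proposition 4.* Set $\omega_\varepsilon(\xi)=\omega_\varepsilon([\xi])$ and note that $t\le\varepsilon^{-d}$. For bounded $\xi$, Duhamel's formula and the $H^m$ bound give
$$|\alpha(t,\xi)-\alpha(t,[\xi])|\le CtL^{-1}\,\mathbb E(1+\|V\|_\infty)=O(\varepsilon^d).$$
By (2.1) and (2.4), $\|\mathbb Eu_\varepsilon(t)-\alpha(t,D)u_0\|=O(\varepsilon^d)$ for Schwartz $u_0$. This proves the theorem for $\hat u_0\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Such data are dense, and both evolutions are contractions. ∎

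We now work on $\mathbb T$, and write $\sum'_k=L^{-d}\sum_{k\in\Gamma}$.

## 3. An operator with a gap

Define
$$\Pi(\xi)=\chi(\xi/K)(K^m-|\xi|^m)\ge0,\qquad p(\xi)=|\xi|^m+\Pi(\xi).$$
The symbol $p$ is smooth, $p\asymp(K+|\xi|)^m$, and each derivative of $p$ is $O(p)$. We also write $\Pi$ for $\Pi(D)$, and put
$$P=\chi(D/2K),\qquad J=p(D)^{1/2},\qquad B=B(z)=(p(D)+V-z)^{-1}.$$
Then $P\Pi=\Pi$. The convolution kernels of $P$ and $\Pi$ are $\prec1$ in every $L^r$.

For $\xi\notin\Gamma$, we regard $e_\xi$ as an element of the space of $\xi$-quasiperiodic functions. Lemmas 5 and 6 hold on these spaces with the same proofs.

**Lemma 5.** On $\Omega_0$, for $|z|\le\ell$ and $1\le r\le\infty$, we have $\|JBJ\|_{2\to2}\le2$ and $\|B\|_{r\to r}\le C$.

*Proof.* Let $\Delta_0=\chi(D/K)$ and $\Delta_j=\chi(D/K_j)-\chi(D/K_{j-1})$. Young's inequality gives $\|J^{-1}\Delta_j\|_{r\to r}\le CK_j^{-s}$. For $i\le j$, we may replace $V$ by $\chi(D/K_{j+2})V$ in $\Delta_iV\Delta_j$ and in $\Delta_jV\Delta_i$. Thus
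$$\|J^{-1}VJ^{-1}\|_{r\to r}\le C\sum_{i\le j}K_i^{-s}K_j^{-s}\,\ell\min(K_j,1/\varepsilon)^s\le C\ell^2K^{-s}=C/\ell .$$
Also $|z|\,\|J^{-2}\|_{r\to r}\le C\ell^{-5}$. Now invert $1+J^{-1}(V-z)J^{-1}$ by a Neumann series. ∎

For $|z|\le\ell$ put
$$a(\xi,z)=\mathbb E[1_{\Omega_0}\langle e_\xi,Be_\xi\rangle],\qquad a_0(\xi,z)=\frac1{p(\xi)-\rho-z},$$
$$\Sigma(\xi,z)=\int a_0(\xi+k,z)\,\mu_L(dk),\qquad\kappa=\int\frac{\mu_L(dk)}{(K+|k|)^{2m}}+\varepsilon^{3b/2}.$$
Dyadic summation of (2.2) gives
$$\sup_y\int\frac{\mu_L(dk)}{p(y+k)}\le C,\qquad\int_{|k|>K}\frac{\mu(dk)}{|k|^{m+2}}\prec\varepsilon^b,\qquad\kappa\prec\varepsilon^b.\tag{3.1}$$
If $(d,m)=(3,2)$, it gives $\kappa=O(\varepsilon/K)=o(\varepsilon)$.

**Lemma 6.** For $|\xi|\le3K$ and $|z|\le\ell$,
$$\mathbb E[1_{\Omega_0}\|(B-a_0(\xi,z))e_\xi\|^2]\prec\varepsilon^b,\tag{3.2}$$
$$\beta:=1/a-1/a_0=\rho-\Sigma+O(\kappa)=O_\prec(\varepsilon^b).\tag{3.3}$$
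The function $\beta$ is real for real $z$. For $|\xi|\le2K$ and $|z|\le\ell/2$, both $\partial_z\beta$ and every $\xi$-derivative of $\beta$ are $O_\prec(\varepsilon^b)$.

*Proof.* We first show $\Sigma-\rho\prec\varepsilon^b$. Replacing $\mu_L$ by $\mu$ costs $O(\varepsilon^{-m}/L)$. Since $\mu$ is even, it remains to integrate
$$Q(k)=\tfrac12\big(a_0(k+\xi,z)+a_0(k-\xi,z)\big)-|k|^{-m}\tag{3.4}$$
against $\mu$. The region $|k|\le10K$ contributes $O_\prec(\sigma)$. Outside it, Taylor's formula gives $Q\prec|k|^{-m-2}$, and (3.1) applies. In particular, $|\Sigma-\rho|^2\le C\kappa$.

Let $e=e_\xi$ and $B_0=a_0(D,z)$, and set
$$\varphi=e-B_0Ve,\qquad f=(VB_0V-\rho)e+\rho B_0Ve .$$
Direct calculation gives $(p(D)+V-z)\varphi=a_0^{-1}e-f$. Hence on $\Omega_0$,
$$Be=a_0(\varphi+Bf).\tag{3.5}$$
We have $\mathbb E\|B_0Ve\|^2\le C\kappa$ and $\mathbb Ef=(\Sigma-\rho)e$. Wick's formula and (3.1) give
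$$\mathbb E\|J^{-1}(VB_0V-\Sigma)e\|^2\le2\iint\frac{|a_0(\xi+k,z)|^2}{p(\xi+k+k')}\,\mu_L(dk)\,\mu_L(dk')\le C\kappa .$$
So $\mathbb E\|J^{-1}f\|^2\le C\kappa$, and (3.2) follows from (3.5) and Lemma 5.

Let $\tilde\varphi,\tilde f$ be the same vectors at $\bar z$. Using (3.5) at $z$ and at $\bar z$,
$$\langle e,Be\rangle=a_0\langle e,\varphi\rangle+a_0^2\big(\langle\tilde\varphi,f\rangle+\langle\tilde f,Bf\rangle\big).$$
Odd moments of $V$ vanish, so $\mathbb E\langle e,\varphi\rangle=1$ and $\mathbb E\langle\tilde\varphi,f\rangle=\Sigma-\rho+O(\kappa)$. Inserting $1_{\Omega_0}$ changes these by $O(\varepsilon^\infty)$. Lemma 5 gives $\mathbb E[1_{\Omega_0}|\langle\tilde f,Bf\rangle|]\le C\kappa$. Thus $a=a_0+a_0^2(\Sigma-\rho+O(\kappa))$, which yields (3.3).

The function $a$ is holomorphic in $z$ and real for real $z$. Cauchy's estimate bounds $\partial_z\beta$.

Finally, differentiate $(p(D+\xi)+V-z)^{-1}$ in $\xi$. Since $\|JBJ\|\le2$ and all derivatives of $p$ are $O(p)$, every $\xi$-derivative of $a$ is bounded. As $|a|\ge cK^{-m}$, every $\xi$-derivative of $\beta$ is $\prec1$. Interpolation between (3.3) and derivatives of arbitrarily high order improves this to $\prec\varepsilon^b$. ∎

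Fix a compact interval $I\subset(-\rho,\infty)$. For $E\in I$ put
$$h_E(k)=|k|^m-\rho+\beta(k,E),\qquad a_E(k)=a_0(k,E)>0,$$
$$\theta_0(E)=\int\frac{a_E(k)\Pi(k)}{|k|^m-\rho-E-i0}\,\frac{dk}{(2\pi)^d}.$$
Since $a_E\Pi=1$ on the sphere $|k|^m=E+\rho$,
$$\hat R(0)\operatorname{Im}\theta_0(|\xi|^m-\rho)=\gamma(\xi).\tag{3.6}$$

**Lemma 7.** Let $|\operatorname{Re}w-E|\le\varepsilon^{b/2}$ and $\varepsilon^d\le\operatorname{Im}w\le1$. Put $M_w(k)=|h_E(k)-w|^{-1}1_{|k|\le2K}$.

(a) $\sum'M_w\prec1$ and $\sum'M_w^2\prec1/\operatorname{Im}w$.

(b) If $|n(k)|\le M_w(k)$, then $\|n(D)\|_{r'\to r}\prec1$ for $2d\le r\le\infty$.

(c) The function $\theta_0$ and its Lipschitz constant on $I$ are $\prec1$. If $|w-E|\le\varepsilon^{b/2}$, then
$$\sum\nolimits'a_E^2\,\Pi\Big(1+\frac\Pi{h_E-w}\Big)=\theta_0(E)+O_\prec(\varepsilon^{b/2}).$$

*Proof.* The sums may be replaced by $(2\pi)^{-d}\int dk$, with error $O_\prec(\varepsilon^{-3d}/L)$. Choose $\zeta\in C_c^\infty((-\rho,\infty);[0,1])$ equal to 1 near $I$, and insert $1=(1-\zeta(h_E))+\zeta(h_E)$.

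In the first part, the denominator is bounded below and the domain has volume $O(K^d)$. So (a) is immediate for this part, and (b) follows by interpolating between $r=2$ and $r=\infty$. In (c), replacing $(h_E,w)$ by $(|k|^m-\rho,E)$ costs $O_\prec(\varepsilon^{b/2})$.

The second part lives in a fixed annulus. There we use the coordinates $(\lambda,\vartheta)=(h_E(k),k/|k|)$. By Lemma 6, they differ from those for $\beta=0$ by $O_\prec(\varepsilon^b)$ in every $C^N$. This gives (a).

The singular integral in (c) becomes $\int F(\lambda)(\lambda-w)^{-1}d\lambda$. Here $F$ has fixed compact support, has $C^2$ norm $\prec1$, and is within $O_\prec(\varepsilon^b)$ in $C^2$ of its value for $\beta=0$. Such a Cauchy integral is bounded and Lipschitz on the closed upper half-plane, with constants $C\|F\|_{C^2}$. With $g_0=(|k|^m-\rho-E-i0)^{-1}$, we have
$$a_E(1+\Pi g_0)=g_0.\tag{3.7}$$
Since $a_E$ is smooth in $E$, all of (c) follows.

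For (b), the level sets of $h_E$ in the annulus are uniformly smooth and uniformly curved. By stationary phase, the inverse Fourier transform of $\zeta(h_E)M_w$ on $\mathbb R^d$ is
$$O(\ell\langle x\rangle^{-(d-1)/2})=O(\ell\langle x\rangle^{-1}).$$
By integration by parts it is also $O(\varepsilon^{-d}(\varepsilon^d|x|)^{-N})$ for every $N$, so periodization adds a negligible error. The kernel on $\mathbb T$ is therefore $\prec1$ in $L^{r/2}$, and Young's inequality bounds $M_w(D)$. For general $n$, use
$$|\langle f_1,n(D)f_2\rangle|^2\le\langle f_1,M_w(D)f_1\rangle\langle f_2,M_w(D)f_2\rangle.\qquad∎$$

## 4. Resolvent bounds

Let $z=E+i\eta$ with $E\in I$ and $\varepsilon^d\le\eta\le1$. Put
$$G=(H_0+V-z)^{-1},\qquad\mathcal G=PGP,\qquad g(\xi)=\mathbb E\langle e_\xi,Ge_\xi\rangle,\qquad X=\Pi+\Pi\mathcal G\Pi .$$
Then $\mathbb EG=g(D)$, and $G,B,X$ have symmetric kernels. The resolvent identity gives
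$$G=B+B\Pi G,\qquad GP=B(P+\Pi\mathcal G),\qquad\Pi G=XB.\tag{4.1}$$

We record three deterministic facts. The identity $\eta G^*G=\operatorname{Im}G$ gives
$$\|\mathcal G\|_{1\to2}^2\le\eta^{-1}\|\mathcal G\|_{1\to\infty}.\tag{4.2}$$
If $z_0=E+i\eta_0$ with $\eta_0\ge\eta$, and $2\le r\le\infty$, then
$$\|\mathcal G(z)\|_{r'\to r}\le(\eta_0/\eta)\|\mathcal G(z_0)\|_{r'\to r}.\tag{4.3}$$
To see this, combine $G(z)-G(z_0)=(z-z_0)G(z)G(z_0)$, the bound $\|G(z)^*f\|\le(\eta_0/\eta)\|G(z_0)f\|$, and $\eta_0\|G(z_0)Pf\|^2=\operatorname{Im}\langle f,\mathcal G(z_0)f\rangle$. Lastly, for $r\ge4$, Hölder's inequality gives
$$\|f\|_4\le\|f\|_2^{\frac12-\frac1{r-2}}\|f\|_r^{\frac12+\frac1{r-2}}.\tag{4.4}$$

Write $V=\sum_j\mathsf g_jv_j$, with independent standard Gaussians $\mathsf g_j$ and real trigonometric functions $v_j$. Then $\sum_jv_j(x)v_j(y)=c_L(x-y)$. We use the Gaussian $L^n$ Poincaré inequality and the Gaussian covariance formula:
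$$\|F-\mathbb EF\|_{L^n(\Omega)}\le C_n\Big\|\Big(\sum_j|\partial_jF|^2\Big)^{1/2}\Big\|_{L^n(\Omega)},$$
$$\mathbb E[F_1F_2]-\mathbb EF_1\,\mathbb EF_2=\mathbb E\sum_j(\partial_jF_1)(V')\,(\partial_jF_2)(V).$$
Here $V'=\varsigma V+\sqrt{1-\varsigma^2}\,\tilde V$, where $\tilde V$ is an independent copy of $V$ and $\varsigma$ is independent and uniform on $[0,1]$. Both formulas pass from finitely many variables to our functionals, whose derivatives in $V\in L^\infty$ are bounded because $\eta>0$.

Let $B'$ be $B$ evaluated at $V'$. Put $T=B'\Pi G=B'XB$ and $S=\sum_jv_jTv_j$. The kernel of $S$ is $c_L(x-y)T(x,y)$, so
$$\|S\|_{2\to2}\le C\sigma\|T\|_{1\to\infty},\qquad\|S\|_{2\to2}\le c_L(0)\|T\|_{2\to2}\le\varepsilon^{-C}.\tag{4.5}$$
Apply the covariance formula to $B\Pi G$ in (4.1), using $\partial_jB=-Bv_jB$ and $\partial_jG=-Gv_jG$. For $\xi\in\Gamma$ with $|\xi|\le2K$, this gives the basic equation
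$$(1/a-\Pi)\,g(\xi)=1+a^{-1}\,\mathbb E\langle e_\xi,B'SGe_\xi\rangle+O(\varepsilon^\infty).\tag{4.6}$$
By Lemma 6, $a^{-1}\prec1$ and
$$1/a(\xi,z)-\Pi(\xi)=h_E(\xi)-z+O_\prec(\varepsilon^b\eta).\tag{4.7}$$

**Lemma 8.** Let $Y,A\ge1$ be deterministic.

(a) If $\|\mathcal G\|_{1\to\infty}\prec Y$, then $g(\xi)\prec(1+\sigma Y/\eta)M_z(\xi)$ for $|\xi|\le2K$.

(b) If $\|\mathcal G\|_{1\to4}\prec A$, then $\|\mathcal G-\mathbb E\mathcal G\|_{1\to\infty}\prec\sqrt\sigma A^2$.

*Proof.* (a) Lemma 5 gives $\|T\|_{1\to\infty}\prec Y$, so $\|S\|\prec\sigma Y$. Let $n^2=\mathbb E\|Ge_\xi\|^2$. Divide (4.6) by $1/a-\Pi$ and take imaginary parts. By (4.7),
$$\eta n^2=\operatorname{Im}g\prec\eta M_z^2+\sigma YM_z\,n .$$
Thus $|g|\le n\prec(1+\sigma Y/\eta)M_z$.

(b) We have $\partial_j\mathcal G(x,y)=-\int v_j\Phi$, where $\Phi=(GP)(\cdot,x)\,(GP)(\cdot,y)$. By (2.3), (4.1) and Lemma 5,
$$\sum_j|\partial_j\mathcal G(x,y)|^2\le C\sigma\|\Phi\|_2^2\le C\sigma\|GP\|_{1\to4}^4\prec\sigma A^4 .$$
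The sum is also surely at most $c_L(0)\|\Phi\|_1^2\le\varepsilon^{-C}$. The Poincaré inequality gives the bound for each $(x,y)$. The kernel of $\mathcal G$ is surely $\varepsilon^{-C}$-Lipschitz, so a union bound over a net of polynomial size completes the proof. ∎

**Proposition 9.** We have $\|\mathcal G\|_{1\to\infty}+\|\mathcal G\|_{1\to4d}\prec1+\sigma/\eta$.

*Proof.* Since $\mathcal G=\mathcal G\chi(D/4K)$, a $\prec$ bound for $\mathcal G$ or $\mathbb E\mathcal G$ from $L^{r'}$ to $L^r$ implies the same bound from $L^1$ to $L^r$.

Fix a small $\tau>0$. Suppose that $\eta\ge\sigma\varepsilon^{-\tau}$ and $\|\mathcal G\|_{1\to\infty}\prec Y=\varepsilon^{-\tau/2}$. Lemma 8(a) gives $g\prec M_z$. By Lemma 7,
$$\|\mathbb E\mathcal G\|_{r'\to r}\prec1\quad(2d\le r\le\infty),\qquad\|\mathbb E\mathcal G\|_{1\to2}^2\prec1/\sigma.\tag{4.8}$$
By (4.4) with $r=2d$, it follows that $\sqrt\sigma\,\|\mathbb E\mathcal G\|_{1\to4}^2\prec\sigma^{1/(2d-2)}$.

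Let $F=\mathcal G-\mathbb E\mathcal G$, and suppose $\|F\|_{1\to\infty}\prec\Lambda$. By (4.2),
$$\|F\|_{1\to4}^2\le\|F\|_{1\to\infty}\|F\|_{1\to2}\prec\Lambda(Y/\eta)^{1/2}.$$
Lemma 8(b) then improves the supposed bound to
$$\|F\|_{1\to\infty}\prec\sigma^{1/(2d-2)}+\varepsilon^{\tau/4}\Lambda .$$
Starting from $\Lambda=Y$, a bounded number of iterations gives
$$\|F\|_{1\to\infty}\prec\sigma^{1/(2d-2)},\qquad\|\mathcal G\|_{1\to\infty}\prec1.\tag{4.9}$$

At $\eta=1$ we have $\|\mathcal G\|_{1\to\infty}\le\|P\|_{1\to2}^2\prec1$. By (4.3), the conclusion (4.9) at one value of $\eta$ supplies the hypothesis down to $\varepsilon^{\tau/2}\eta$. After a bounded number of steps, (4.8) and (4.9) hold for all $\eta\ge\sigma\varepsilon^{-\tau}$.

For these $\eta$ and $r=4d$, the Riesz–Thorin theorem and $\|F\|_{2\to2}\le2/\sigma$ give
$$\|F\|_{r'\to r}\prec\sigma^{\frac{1-2/r}{2d-2}-\frac2r}\le1 .$$
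So $\|\mathcal G\|_{r'\to r}\prec1$. For smaller $\eta$, apply (4.3) with $\eta_0=\sigma\varepsilon^{-\tau}$. Since $\tau$ is arbitrary, the proposition follows. ∎

## 5. Proof of Proposition 4

From now on
$$Y=\varepsilon^{-\delta},\qquad\eta=\sigma/Y,\qquad r=4d,\qquad\text{so that }\varepsilon^{b/r}=Y^{-8}.$$
Proposition 9, (4.2) and (4.4) give $\|\mathcal G\|_{1\to4}^2\prec Y^2\sigma^{-\frac12+\frac1{r-2}}$. Together with Lemma 8 and (4.5), this yields
$$\|\mathcal G-\mathbb E\mathcal G\|_{1\to\infty}\prec Y^{-6},\qquad\|X\|_{1\to r}\prec Y,\qquad\|S\|\prec\sigma Y,\tag{5.1}$$
and $g\prec Y^2M_z$ on $|\xi|\le2K$.

Let $B_E=a_E(D)$. It is bounded on every Lebesgue space, by the Neumann series of Lemma 5. Let
$$\theta=\sum\nolimits'_ka_E^2\,\Pi\,(1+\Pi g)$$
be the diagonal value of the kernel of $B_E(\mathbb EX)B_E$. Since $\operatorname{Im}g\ge0$, we have $\operatorname{Im}\theta\ge0$. By Lemma 7(a), $\theta\prec Y^2$, and this kernel equals $\theta+O_\prec(Y^2|x-y|)$.

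**Step 1: the kernel of $T$ is close to $\theta$.** Let $\Omega_1$ be the event that both $V$ and $V'$ are good, and let $f_x=((B-B_E)P)(x,\cdot)$. Stationarity, Plancherel's theorem and (3.2) give
$$\mathbb E[1_{\Omega_0}\|f_x\|_2^2]=\sum\nolimits'_k\mathbb E[1_{\Omega_0}\|(B-B_E)Pe_k\|^2]\prec\varepsilon^b .$$
On $\Omega_0$, Lemma 5 gives $\|f_x\|_1\le C$. Since $\|f_x\|_{r'}\le\|f_x\|_1^{1-2/r}\|f_x\|_2^{2/r}$, the $L^2(\Omega_0)$ norm of $\|f_x\|_{r'}$ is $\prec Y^{-8}$. Now write
$$T-B_E(\mathbb EX)B_E=(B'-B_E)P\,XB+B_EX\,P(B-B_E)+B_E(X-\mathbb EX)B_E .$$
By Hölder's inequality, (5.1) and the symmetry of the kernels, the first two terms have kernels $\prec Y^{-7}$ in $L^2(\Omega_1)$. The third has kernel $\prec Y^{-6}$. Hence, uniformly in $x,y$,
$$\|T(x,y)-\theta\|_{L^2(\Omega_1)}\prec Y^{-6}+Y^2|x-y|.\tag{5.2}$$

**Step 2: a scalar equation.** For $\xi\in\Gamma$ with $|\xi|\le2K$,
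$$(S^*e_\xi)(y)=\int c_L(x-y)\overline{T(x,y)}\,e_\xi(x)\,dx .$$
Use (5.2), (2.3), Minkowski's inequality, and $|e_\xi(x)-e_\xi(y)|\le2KL^{-d/2}|x-y|$. Since $\varepsilon\le Y^{-8}$, we get
$$\|S^*e_\xi-\sigma\hat R(0)\bar\theta\,e_\xi\|_{L^2(\Omega_1\times\mathbb T)}\prec\sigma Y^{-6}.\tag{5.3}$$

In (4.6), the complement of $\Omega_1$ contributes $O(\varepsilon^\infty)$, by (4.5). Recall that $\|G\|\le Y/\sigma$. By (3.2), (3.3) and (5.1), replacing $B'^*e_\xi$ by $\bar ae_\xi$ costs $O_\prec(\varepsilon^{b/2}Y^2)$. Then (5.3) and (4.7) give
$$(h_E(\xi)-w)\,g(\xi)=1+O_\prec(Y^{-5}),\qquad w=z+\sigma\hat R(0)\theta.\tag{5.4}$$
Here $\operatorname{Im}w\ge\eta$ and $|w-E|\le\varepsilon^{b/2}$. Insert (5.4) in the definition of $\theta$. Lemma 7(a) and (c) give
$$\theta=\theta_0(E)+O_\prec(Y^{-5}).\tag{5.5}$$

**Step 3: the dispersion relation.** Let $E_*=|\xi|^m-\rho$. If $0<|\xi|^m\le\ell/4$, then by Lemma 6 the map $E\mapsto E_*+\beta(\xi,E)$ is a contraction of $[E_*-1,E_*+1]$. Let $E_\xi$ be its fixed point, and define
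$$\omega_\varepsilon(\xi)=E_\xi-\sigma\hat R(0)\operatorname{Re}\theta_0(E_*).$$
For all other $\xi$, put $\omega_\varepsilon(\xi)=E_*$.

Let $\xi\in\Gamma$ range over a compact subset of $\mathbb R^d\setminus\{0\}$. Choose $I$ to contain a neighborhood of the corresponding values of $E_*$. Abbreviate $\omega=\omega_\varepsilon(\xi)$ and $\gamma=\gamma(\xi)$. Then $\omega-E_*\prec\varepsilon^b$, as required.

Suppose $|E-\omega|\le\sigma Y$. Lemmas 6 and 7(c) give
$$h_E(\xi)-E_\xi\prec\varepsilon^b\sigma Y,\qquad\theta_0(E)-\theta_0(E_*)\prec\varepsilon^bY .$$
With (5.5) and (3.6), we obtain
$$h_E(\xi)-w=\omega-i\sigma\gamma-z+O_\prec(\sigma Y^{-5}).$$
Both $h_E(\xi)-w$ and $\omega-i\sigma\gamma-z$ have modulus at least $\sigma/Y$. So (5.4) yields
$$g(\xi)=\frac1{\omega-E-i(\eta+\sigma\gamma)}+O_\prec(Y^{-3}/\sigma).\tag{5.6}$$

**Step 4: return to time.** As a function of $E\in\mathbb R$, $\pi^{-1}\operatorname{Im}g(\xi)$ is a probability density. By the spectral theorem, its characteristic function is $e^{-\eta|t|}\alpha(t,\xi)$.

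Compare it with the Cauchy density of center $\omega$ and width $\eta+\sigma\gamma$. By (5.6), their $L^1$ distance on $|E-\omega|\le\sigma Y$ is $\prec Y^{-2}$. The Cauchy density has mass $O(1/Y)$ outside this interval. Both densities have total mass 1, so their $L^1(\mathbb R)$ distance is $O(1/Y)$. Therefore
$$|\alpha(t,\xi)-e^{it\omega-\sigma\gamma t}|\le Ce^{\eta t}/Y\qquad(t\ge0).$$
For $t\le1/\eta=\varepsilon^{-\delta}/\sigma$, this is the claimed bound.

**Step 5: the case $(d,m)=(3,2)$.** Here $\sigma=\varepsilon$ and $\kappa=o(\varepsilon)$. By Lemma 6,
$$E_*-\omega=\Sigma(\xi,E_*)-\rho+\varepsilon\hat R(0)\operatorname{Re}\theta_0(E_*)+o(\varepsilon).$$
Take $z=E_*$ in (3.4). Then $Q\prec|k|^{-2}\langle k\rangle^{-2}$, and $|\hat R(\varepsilon k)-\hat R(0)|\le C\min(1,\varepsilon|k|)$. Hence
$$\Sigma-\rho=\varepsilon\hat R(0)(2\pi)^{-3}\int Q\,dk+o(\varepsilon).$$
The second derivatives of $a_{E_*}$ are integrable with integral zero, so $\int Q=\int(a_{E_*}-|k|^{-2})$. By (3.7),
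$$E_*-\omega=\frac{\varepsilon\hat R(0)}{(2\pi)^3}\,\mathrm{p.v.}\!\int_{\mathbb R^3}\Big(\frac1{|k|^2-|\xi|^2}-\frac1{|k|^2}\Big)dk+o(\varepsilon).$$
The integral equals $4\pi|\xi|^2\,\mathrm{p.v.}\!\int_0^\infty(y^2-|\xi|^2)^{-1}dy=0$. This completes the proofs of Proposition 4 and Theorem 1. ∎

## 6. Proof of Theorem 2

We work on $\mathbb R^d$ and now write $p=2d/m$. The ergodic theorem will be applied to countably many fields. Fix a realization for which it holds for all of them.

**Step 1: a local form bound.** Fix a ball $O$ centered at 0, and let $f_1,f_2\in C_c^\infty(O)$. With $2^*=2d/(d-m)$, the Kato–Ponce inequality [GO] states that
$$\||D|^s(f_1f_2)\|_{p'}\le C\big(\||D|^sf_1\|_2\|f_2\|_{2^*}+\|f_1\|_{2^*}\||D|^sf_2\|_2\big).$$
By Sobolev's inequality, this is at most $C\|f_1\|_{H^s}\|f_2\|_{H^s}$. Outside $2O$, we have $||D|^s(f_1f_2)|\le C_O\langle x\rangle^{-d-s}\|f_1f_2\|_1$. So for any stationary $\Phi\in L^p(\Omega)$,
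$$\Big|\int\Phi(x/\varepsilon)\,|D|^s(f_1f_2)\Big|\le C_O\Big(\int\frac{|\Phi(x/\varepsilon)|^p}{\langle x\rangle^{d+s}}dx\Big)^{1/p}\|f_1\|_{H^s}\|f_2\|_{H^s}.$$
The weight is a mixture of normalized indicators of balls. By the ergodic theorem, the integral in parentheses tends to $C\,\mathbb E|\Phi|^p$.

We approximate $\Psi$ in $L^p(\Omega)$ by a sequence of fields $\Psi'=(\chi(D/N)-\chi(ND))\Phi$, with $\Phi$ bounded, centered and stationary. This is possible by truncation, continuity of translations and the mean ergodic theorem. Put
$$q'=|D|^s\Psi',\qquad\psi=|D|^{-s}\Psi',\qquad V'_\varepsilon=\varepsilon^{-s}q'(\cdot/\varepsilon).$$
The fields $q'$ and $\psi$ are smooth and bounded, with spectrum in a compact annulus. Since $q-q'=|D|^s(\Psi-\Psi')$ as distributions,
$$\Big|\int(V_\varepsilon-V_\varepsilon')f_1f_2\Big|\le\big(C_O\|\Psi-\Psi'\|_{L^p(\Omega)}+o(1)\big)\|f_1\|_{H^s}\|f_2\|_{H^s}.\tag{6.1}$$

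The spectrum of $V'_\varepsilon$ lies in $|\xi|\ge c/\varepsilon$. Splitting $f$ at frequency $c/(3\varepsilon)$ gives $|\int V'_\varepsilon|f|^2|\le C'\|f\|_{H^s}\|f\|_2$, because the low-low term vanishes. Choosing $\Psi'$ close to $\Psi$, we obtain for small $\varepsilon$ that $\langle f,(H_0+V_\varepsilon)f\rangle\ge c\|f\|_{H^s}^2-C\|f\|_2^2$. Hence
$$\|f\|_{H^s}\le C\big(\|(H_0+V_\varepsilon)f\|_{H^{-s}}+\|f\|_2\big).\tag{6.2}$$
By density, (6.1) and (6.2) hold for all $H^s$ functions compactly supported in $O$.

**Step 2: compactness.** Fix $f\in L^2$ and $z\notin\mathbb R$. Let $w_\varepsilon=(H_\varepsilon-z)^{-1}f$, which is bounded in $L^2$. Write $H_0=A+A_1$, where $A$ has a smooth elliptic symbol of order $m$ and $A_1$ is bounded on $L^2$. Then $F_\varepsilon=(A+V_\varepsilon)w_\varepsilon$ is bounded in $L^2$. Since $V_\varepsilon$ is locally bounded, $w_\varepsilon\in H^m_{\rm loc}$.

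Fix $r_0>0$ and let $r_j=r_0(2-2^{-j})$. Take cutoffs $\zeta_j$ equal to 1 on $|x|\le r_j$ and supported in $|x|\le(r_j+r_{j+1})/2$, with $n$-th derivatives $O(2^{nj})$. Then
$$(A+V_\varepsilon)\zeta_jw_\varepsilon=\zeta_jF_\varepsilon+[A,\zeta_j]\zeta_{j+1}w_\varepsilon-\zeta_jA(1-\zeta_{j+1})w_\varepsilon .$$
By the pseudodifferential calculus, $[A,\zeta_j]:H^{s-1}\to H^{-s}$ and $\zeta_jA(1-\zeta_{j+1}):L^2\to L^2$ have norms $O(2^{Nj})$, for a fixed large $N$.

Let $x_j=\|\zeta_jw_\varepsilon\|_{H^s}$. By (6.2) and interpolation, for any $\lambda\in(0,1)$,
$$x_j\le C2^{Nj}\big(\|\zeta_{j+1}w_\varepsilon\|_{H^{s-1}}+1\big)\le\lambda x_{j+1}+C_\lambda2^{N(s+1)j}.$$
For fixed $\varepsilon$ we have $x_j\le C_\varepsilon2^{Nj}$. Iterating with $\lambda<2^{-N(s+1)}$ bounds $x_0$ independently of small $\varepsilon$.

Thus $w_\varepsilon$ is bounded in $H^s_{\rm loc}$. Every sequence $\varepsilon\to0$ has a subsequence along which $w_\varepsilon\to w$ weakly in $L^2$ and strongly in $L^2_{\rm loc}$.

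**Step 3: the limit.** Let $\phi\in C_c^\infty$. For $\beta>0$ and $n\ge0$,
$$\big\||D|^\beta(\phi\,\psi(\cdot/\varepsilon))-\varepsilon^{-\beta}\phi\,(|D|^\beta\psi)(\cdot/\varepsilon)\big\|_{H^{-n}}=O(\varepsilon^{1-\beta+n}).\tag{6.3}$$
Indeed, replacing $\phi$ by $\phi_1=\chi(\sqrt\varepsilon D)\phi$ costs $O(\varepsilon^\infty)$. Both terms then have spectrum in $|\xi|\asymp1/\varepsilon$. For a fixed Schwartz function $k$, their difference is
$$\varepsilon^{-\beta}\int k(y)\big(\phi_1(x-\varepsilon y)-\phi_1(x)\big)\psi(x/\varepsilon-y)\,dy,$$
whose $L^2$ norm is $O(\varepsilon^{1-\beta})$. This proves (6.3).

Let $\phi_\varepsilon=\phi\,(1-\varepsilon^s\psi(\cdot/\varepsilon))$. By (6.3) with $\beta=s$, $n=0$, and the ergodic theorem,
$$\limsup_{\varepsilon\to0}\|\phi_\varepsilon\|_{H^s}\le C_\phi(1+\|\Psi'\|_{L^2(\Omega)}).$$
Moreover,
$$H_\varepsilon\phi_\varepsilon=H_0\phi-(q'\psi)(\cdot/\varepsilon)\,\phi+(V_\varepsilon-V'_\varepsilon)\phi_\varepsilon-\mathcal R_\varepsilon,$$
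where $\mathcal R_\varepsilon=\varepsilon^sH_0(\phi\,\psi(\cdot/\varepsilon))-\phi V_\varepsilon'$. By (6.3), $\|\mathcal R_\varepsilon\|_{H^{-s}}=O(\varepsilon)$. Outside a neighborhood of $\operatorname{supp}\phi$, the off-diagonal decay of the kernel of $H_0$ shows that $\mathcal R_\varepsilon$ is $O(\varepsilon^s)$ in $L^2$. So $\langle\mathcal R_\varepsilon,w_\varepsilon\rangle\to0$, by Step 2.

The ergodic theorem gives $(q'\psi)(\cdot/\varepsilon)\rightharpoonup\rho':=\mathbb E[q'\psi]=\mathbb E\Psi'^2$. Pass to the limit in $\langle(H_\varepsilon-\bar z)\phi_\varepsilon,w_\varepsilon\rangle=\langle\phi_\varepsilon,f\rangle$, using (6.1):
$$|\langle(H_0-\rho'-\bar z)\phi,w\rangle-\langle\phi,f\rangle|\le C\|\Psi-\Psi'\|_{L^p(\Omega)}.$$
The constant stays bounded as $\Psi'\to\Psi$, and $\rho'\to\rho$. Hence $w=(H_0-\rho-z)^{-1}f$.

Finally, $\|w_\varepsilon\|^2=\operatorname{Im}\langle f,w_\varepsilon\rangle/\operatorname{Im}z\to\|w\|^2$. So the resolvents converge strongly. By the Trotter–Kato theorem, the unitary groups converge strongly, uniformly on bounded time intervals. ∎

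## 7. Proof of Theorem 3

**A resonant periodic potential.** Take $0\le\phi\in C_c^\infty(\{|x|<1\})$ with $\int\phi=1$. Put $\phi_r=r^{-d}\phi(\cdot/r)$ and $y_r=(H_0+1)^{-1}\phi_r$. Since $d<2m$, as $r\to0$ we have $y_r\to y=(H_0+1)^{-1}\delta_0$ in $L^2$. The limit is not in $H^m$.

Since $d>m$, the functions $r^{d-m}y_r(r\,\cdot)=(H_0+r^m)^{-1}\phi$ converge uniformly to the Riesz potential $H_0^{-1}\phi>0$. So for small $r$, the potential $U_r=-\phi_r/y_r$, extended by zero, is smooth and satisfies
$$|U_r|\le Cr^{-m}1_{|x|<r},\qquad(H_0+U_r)y_r=-y_r .$$

Let $W_r$ be the $\mathbb Z^d$-periodization of $U_r$ minus its mean, which is $O(r^{d-m})$. Let $\zeta=\chi(2\,\cdot)$. All derivatives of $y$ are square integrable outside any neighborhood of 0, because $\hat y$ is a smooth symbol plus a bounded function of compact support. Hence $(1-\zeta)y_r$ is bounded in $H^m$, and
$$\|(H_0+W_r)\zeta y_r\|_2\le C,\qquad\zeta y_r\to\zeta y\notin H^m.\tag{7.1}$$
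For $2\le p<2d/m$ and $1/p_1=1/p+s/d$, the Hardy–Littlewood–Sobolev inequality on the unit torus gives
$$\||D|^{-s}W_r\|_p\le C\|U_r\|_{p_1}\le Cr^{d/p-s}.\tag{7.2}$$
The exponent is positive.

**The field.** For $n\ge n_0$, with $n_0$ large, let $r_n=2^{-n}$. Let $\tau_n$ be independent and uniform on $[0,1)^d$, and put
$$W^n=W_{r_n}(\cdot+\tau_n),\qquad v_n=(\zeta y_{r_n})(\cdot+\tau_n),$$
$$q=\sum_nq_n,\qquad q_n(x)=\varepsilon_n^sW^n(\varepsilon_nx).$$
We choose the $\varepsilon_n$ inductively, linearly independent over $\mathbb Q$, with $\varepsilon_n\le\varepsilon_{n-1}/2$ and $\|q_n\|_{C^n}\le2^{-n}\varepsilon_{n-1}^s$. Then $q$ is bounded, smooth, centered and stationary. Rational independence makes it ergodic. By (7.2), $\Psi=\sum_n(|D|^{-s}W^n)(\varepsilon_n\cdot)$ lies in $L^p(\Omega)$ for every $p<2d/m$.

We impose one more smallness condition on $\varepsilon_n$. Let $V^{<n}_\varepsilon$ and $\rho_n$ be the rescaled potential and the effective constant of $\sum_{j<n}q_j$. By (7.2), the $\rho_n$ are bounded. By Theorem 2, almost surely
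$$\tilde v_n:=(H_0+V^{<n}_{\varepsilon_n}-i)^{-1}(H_0-\rho_n-i)v_n\longrightarrow v_n\quad\text{as }\varepsilon_n\to0 .$$
Choose $\varepsilon_n$ so that $(1+\|W^n\|_\infty)\|\tilde v_n-v_n\|\le1/n$ with probability at least $1-2^{-n}$. Almost surely this inequality holds for all large $n$.

**Failure of homogenization.** We have
$$(H_0+V^{<n}_{\varepsilon_n}+W^n)\tilde v_n=(H_0+W^n-\rho_n)v_n+(W^n+i)(\tilde v_n-v_n).$$
The terms $q_j$ with $j>n$ contribute at most 1 to $V_{\varepsilon_n}$ in the supremum norm. By (7.1), $f_n=(H_{\varepsilon_n}-i)\tilde v_n$ is therefore bounded in $L^2$. Along a subsequence, $f_n\rightharpoonup f$ and $\tau_n\to\tau$, so that $\tilde v_n\to(\zeta y)(\cdot+\tau)\notin H^m$.

If the conclusion of Theorem 2 held, the resolvents would converge strongly at $\pm i$. Then $\tilde v_n\rightharpoonup(H_0-\rho-i)^{-1}f\in H^m$, a contradiction. ∎
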